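\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{df}[prop]{Definition}
\theoremstyle{definition}
\newtheorem{rema}[prop]{Remark}
\newtheorem{nota}[prop]{Notation}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kst}{K^{\mathrm{st}}}
\newcommand{\kcst}{\tilde K^{\mathrm{st}}}
\newcommand{\ktop}{K^{\mathrm{top}}}
\newcommand{\hp}{\mathrm{HP}}
\newcommand{\hcn}{\mathrm{HC}^-}
\newcommand{\ch}{\mathrm{Ch}}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\sa}{\mathrm{Sing}^{\mathrm{sa}}}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\vol}{vol}

\title{The topological Chern character of noncommutative spaces\\ by integration}
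\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Blanc's theorem that the Chern character of a complex dg-category, with values in periodic homology, factors through topological K-theory. We also reprove the computation of the semi-topological K-theory of the point, on which the definition rests. The topological realization of a presheaf is computed by evaluating it on the rings of semialgebraic functions on simplices. The Chern character is then obtained by integrating differential forms over these simplices. It is a chain map by Stokes' formula, it is multiplicative by Fubini's theorem, and it inverts the Bott element because $\oint dt/t\neq 0$. We use no resolution of singularities, no Grothendieck topology and no hypercovers.
\end{abstract}

\noindent Key words: dg-categories, topological K-theory, periodic homology, semialgebraic sets.

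\setcounter{section}{-1}
\section{Introduction}

The algebraic and the topological invariants of a complex variety are classically compared by integrating forms over cycles. In Kontsevich's noncommutative geometry the variety is replaced by a dg-category $T$. Algebraic K-theory still makes sense, and periodic homology takes the place of de Rham cohomology, but there is no space of points to carry the cycles. Following a proposal of Bondal and To\"en, Blanc \cite{Bla13,Bla16} recovered a topological K-theory from the algebraic K-theory of the families $T\otimes A$, where $A$ runs over the commutative algebras of finite type. His main theorem gives it a Chern character with values in periodic homology. This is the candidate for the rational structure in noncommutative Hodge theory.

Blanc's proof handles the singular algebras $A$ by descent from the smooth ones, and that is its most difficult part. We avoid this step by integrating along $\mathrm{Spec}\,A$, which can be done whatever the singularities are.

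\subsection{Description of the main results}

Topological realization $F\mapsto|F|$ is the colimit-preserving functor, from presheaves of spectra on affine $\C$-schemes of finite type to spectra, which sends $\Sigma^\infty_+X$ to $\Sigma^\infty_+X(\C)$. We write $K$ for nonconnective algebraic K-theory and $\tilde K$ for its connective cover.

\begin{df}\label{defst} \emph{(Blanc)} --- The semi-topological K-theory of a dg-category $T$ and its connective variant are
$$\kst(T)=|A\mapsto K(T\otimes A)|,\qquad \kcst(T)=|A\mapsto\tilde K(T\otimes A)|.$$
\end{df}

We prove the three theorems stated in the introduction of \cite{Bla13}. The first two determine the coefficients of the theory.

\begin{theo} \emph{(see thm.~\ref{bu})} --- There is a canonical equivalence of $\kcst(\C)$ with the connective topological K-theory spectrum $\mathbf{bu}$.
\end{theo}

\begin{theo} \emph{(see thm.~\ref{neg})} --- If $B$ is a smooth commutative $\C$-algebra, then $\kcst(B)\to\kst(B)$ is an equivalence. Hence $\kst(B)$ is connective, and $\kst(\C)\simeq\mathbf{bu}$.
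\end{theo}

\begin{df} \emph{(Blanc; see def.~\ref{deftop})} --- Topological K-theory is $\ktop(T)=\kst(T)[\beta^{-1}]$, where $\beta\in\pi_2\mathbf{bu}$ is a Bott element.
\end{df}

The third is the main theorem. We obtain it with its full multiplicative structure.

\begin{theo} \emph{(see thm.~\ref{main})} --- There is a lax symmetric monoidal natural transformation $\ch^{\mathrm{top}}$, defined on all small dg-categories over $\C$, and a natural commutative square
$$\xymatrix{K(T)\ar[r]^-{\ch}\ar[d]&\hcn(T)\ar[d]\\ \ktop(T)\ar[r]^-{\ch^{\mathrm{top}}}&\hp(T).}$$
\end{theo}

Here is the construction. Let $S_n$ be the ring of continuous semialgebraic functions $\Delta^n\to\C$. Then $|F|\simeq\colim_nF(S_n)$ for every presheaf $F$. A class in $K(T\otimes S_n)$ has a Chern character which is a periodic chain of $T$ with coefficients in the differential forms $\Omega^\bullet_{S_n}$. We integrate these coefficients over $\Delta^n$.

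We also include a brief proof of Blanc's description of $\kcst(T)$ by the stack $\mathcal M^T$ of perfect dg-modules.

\begin{prop} \emph{(see prop.~\ref{stack})} --- The $E_\infty$-monoid $|\mathcal M^T|$ is grouplike, and its spectrum is $\kcst(T)$.
\end{prop}

\subsection{Relation to other work}

In \cite[\S3.4]{Bla13} and \cite[\S4.4]{Bla16} the Chern character is a zigzag with two backward arrows: Kassel's K\"unneth map, and the map from Betti to analytic de Rham cohomology. They are inverted on smooth schemes. One must therefore know that $|F|$ depends only on the restriction of $F$ to smooth schemes. Blanc proves this with Hironaka's theorem, the proper topology, and a hyperdescent theorem resting on Lurie's nonabelian proper base change. He deduces Theorem~\ref{neg} from the same result. The later accounts \cite{AH18,Kon21} quote this restriction theorem, or its earlier form due to Friedlander--Walker \cite{FW03}, which also uses resolution and hypercovers.

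Our construction has neither backward arrow, and it involves no descent argument. It needs only \S\ref{chalg}, \S\ref{simp} and \S\ref{per}, together with the definition of $\beta$. For Theorem~\ref{neg} we replace resolution by the closure of the graph of a bounded function, and hyperdescent by one application of the Vietoris--Begle theorem.

The ingredients have precedents. With continuous simplices, the formula for $|F|$ is the definition of Friedlander--Walker \cite{FW01}, compared with Blanc's by Antieau--Heller \cite{AH18}. Pridham \cite[\S2]{Pri16} states a variant with $C^\infty$ functions; we use semialgebraic functions because singular schemes then cause no difficulty. Integration of Chern characters over simplices goes back to Karoubi \cite{Kar87}, and Bloom--Herrera \cite{BH69} used integration to map the de Rham cohomology of a singular space to its Betti cohomology. The algebra $D$ of \S\ref{per} is an analogue of Ayoub's complex of periods \cite{Ayo14}. Stokes' formula for semialgebraic chains is known \cite{OS17,Hub22}; we give a direct proof.

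On the side of negative K-theory, Proposition~\ref{van} is a variant of the recognition principle of \cite{FW03}, and Lemma~\ref{lift} is an elementary case of Deligne's cohomological descent. Semialgebraic sets and bounded functions appear in the work of Corti\~nas--Thom \cite{CoT12}, and ultrafilters in that of Aoki \cite{Aok24b}. Aoki \cite{Aok24a} has computed the negative K-theory of rings of continuous functions without Hironaka's theorem, using instead the cdh topology and results of Kerz--Strunk--Tamme. Together with \cite{AH18}, this gives another proof that $\kst(\C)$ is connective. We need only Lemma~\ref{val}, which is known and which we prove in full.

The examples of \cite[\S4]{Bla13}, smooth schemes and finite-dimensional algebras, are separate results and are not treated here.

\paragraph*{Organization of the text.} Section 1 recalls the algebraic Chern character and treats valuation rings. Section 2 contains the three facts about realization that we need: the simplicial formula, the period map, and a vanishing criterion. Section 3 deduces the theorems.

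\subsection{Notations, conventions}

\begin{itemize}
\item Algebras, dg-categories, tensor products and K\"ahler forms are over $\C$. Complexes are graded homologically. We work with $\infty$-categories, so colimits are homotopy colimits. We write cdga for commutative dg-algebra.
\item A \emph{presheaf} is a functor $F$ on commutative algebras of finite type. We extend it to all commutative algebras by $F(R)=\colim_{A\subset R}F(A)$, the filtered colimit over the subalgebras of finite type.
\item \emph{Multiplicative} means lax symmetric monoidal. Filtered and simplicial colimits of multiplicative functors with values in spectra are computed objectwise.
\item Semialgebraic maps are continuous unless the contrary is said. We use the following textbook facts \cite{BCR98,vdD98}. A set defined by a first-order formula from semialgebraic sets is semialgebraic. A compact semialgebraic set can be triangulated. A closed semialgebraic subset of $\R^N$ is a semialgebraic retract of an open semialgebraic neighbourhood. A semialgebraic map does not increase dimension, and its fibres have a bounded number of connected components. A semialgebraic function on a simplex is smooth outside a closed semialgebraic subset of smaller dimension.
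\end{itemize}

\section{Preliminaries on K-theory}

\subsection{The algebraic Chern character}\label{chalg}

For a mixed complex $(M,b,\epsilon)$, give $M[[u]]$ and $M((u))=M[[u]][u^{-1}]$ the differential $b+u\epsilon$, where $u$ has degree $-2$. These two functors are multiplicative and preserve quasi-isomorphisms. Applied to the mixed complex $C(T)$ of a dg-category, they give $\hcn(T)$ and $\hp(T)$.

For a commutative algebra $A$, let $\DR(A)$ be the mixed complex with $\Omega^p_A$ in degree $p$, with $b=0$ and $\epsilon=d$. Let $\Omega^\bullet_A$ be the de Rham cdga, with $\Omega^p_A$ in degree $-p$. We take two standard facts from the algebraic theory.

\begin{description}
\item[(A)] The functor $C$ is symmetric monoidal, and $\ch:K\to\hcn$ is a map of multiplicative functors \cite{CiT12,HSS17}. If $t\in A$ is a unit, the image of $\ch[t]$ in $\mathrm{HH}_1(A)=\Omega^1_A$ is $dt/t$.
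\item[(B)] The Hochschild--Kostant--Rosenberg map $C(A)\to\DR(A)$ is a natural map of commutative algebras in the $\infty$-category of mixed complexes \cite{TV11,MRT22}. Indeed $C(A)$ is the free such algebra on $A$, and the map extends $A\subset\DR(A)$. We never need it to be an equivalence.
\end{description}

\begin{nota}
Regard a cdga $E$ as a mixed complex with $\epsilon=0$, and put
$$\hp(T;E)=(C(T)\otimes E)((u)).$$
This defines a functor from the $\infty$-category of cdgas to that of multiplicative functors of $T$. We have $\hp(T;\C)=\hp(T)$.
\end{nota}

\begin{lem}\label{theta}
For $A$ commutative of finite type, there is a map of multiplicative functors of $T$
$$\theta_A:K(T\otimes A)\longrightarrow\hp(T;\Omega^\bullet_A),$$
natural in $A$. For $A=\C$ it is the composite $K(T)\to\hcn(T)\to\hp(T)$. For $T=\C$ and $A=\C[t^{\pm1}]$ it sends $[t]$ to $u^{-1}dt/t$.
\end{lem}

\begin{proof}
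By (A) and (B) we have multiplicative maps
$$K(T\otimes A)\longrightarrow\hp(T\otimes A)\simeq(C(T)\otimes C(A))((u))\longrightarrow(C(T)\otimes\DR(A))((u)).$$
For any mixed complex $M$, multiplying $p$-forms by $u^{-p}$ gives an isomorphism of complexes
$$(M\otimes\DR(A))((u))\cong(M\otimes\Omega^\bullet_A)((u)).$$
It is well defined on Laurent series because $\Omega^p_A=0$ for large $p$. It is strictly natural and multiplicative, and we compose with it. The two stated values follow from the construction and (A), since $\Omega^p_{\C[t^{\pm1}]}=0$ for $p>1$.
\end{proof}

\subsection{Negative K-theory over a valuation ring}

This part is used only for Theorem~\ref{neg}. The first step of the proof is Nagata's finiteness theorem \cite{Nag66}, with its usual graded proof. For the rest compare \cite{KS17} and \cite[Thm.~3.3]{KM21}.

\begin{lem}\label{val}
Let $B$ be a smooth commutative algebra and $V$ a valuation ring containing $\C$. Then $K_{-i}(B\otimes V)=0$ for $i>0$.
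\end{lem}

\begin{proof}
Put $R=B\otimes V$, a quotient of some $V[x_1,\dots,x_N]$. Let $M$ be an $R$-module with $r$ generators and no $V$-torsion.

First, $M$ is finitely presented. Let $M_j\subset M$ be the $V$-span of the products of the generators with the monomials of degree $\le j$. It is finitely generated and torsion-free, hence free. The sum $\tilde M=\bigoplus M_j$ is a graded quotient of $V[x_0,\dots,x_N]^r$, with $x_0$ acting by the inclusions. In each degree the kernel $H$ is a direct summand of a finite free $V$-module. So, if $\mathfrak m$ is the maximal ideal, $H/\mathfrak mH$ embeds in $(V/\mathfrak m)[x_0,\dots,x_N]^r$ and is finitely generated. By Nakayama's lemma in each degree, $H$ is finitely generated. Finally $M=\tilde M/(x_0-1)\tilde M$.

The same applies to the syzygies of $M$, so $M$ has a resolution by finite free $R$-modules. Since $B$ is smooth, it has a finite resolution by projective $B\otimes B$-modules. Tensoring this over $B$ with $M$ gives a finite resolution of $M$ by summands of sums of copies of $B\otimes M=R\otimes_VM$, which is flat over $R$. Thus some syzygy of $M$ is flat and finitely presented, and $M$ has a finite resolution by finitely generated projective $R$-modules.

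For $t\in B$, every finitely generated projective $R[1/t]$-module is $M[1/t]$ for such an $M$. Hence $K_0(R)\to K_0(R[1/t])$ is onto. Apply this with $B[t_1,t_2^{\pm1},\dots,t_i^{\pm1}]$ in place of $B$ and with $t=t_1$. By Bass's definition, $K_{-i}(B\otimes V)$ is a quotient of the cokernel.
\end{proof}

\section{Topological realization by semialgebraic simplices}

\subsection{A formula for the realization}\label{simp}

For a compact semialgebraic set $Q$, let $S(Q)$ be the algebra of semialgebraic maps $Q\to\C$. The algebras $S_n=S(\Delta^n)$ form a simplicial algebra with $S_0=\C$. For a semialgebraic set $Y$, let $\sa Y\subset\mathrm{Sing}\,Y$ consist of the semialgebraic simplices. If $X$ is an affine scheme of finite type, then
\begin{equation}\label{points}
X(S_\bullet)=\sa X(\C).
\end{equation}

\begin{lem}\label{sing}
If $Y\subset\R^N$ is closed and semialgebraic, then $\sa Y\to\mathrm{Sing}\,Y$ is a weak equivalence.
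\end{lem}

\begin{proof}
Both are Kan complexes, since a simplex retracts piecewise linearly onto each horn. So it suffices to deform a continuous map $f:\Delta^n\to Y$, semialgebraic on $\partial\Delta^n$, to a semialgebraic map relative to $\partial\Delta^n$.

Choose a semialgebraic retraction $r:U\to Y$ of an open neighbourhood. Extend $f|_{\partial\Delta^n}$ by coning to a semialgebraic map $g:\Delta^n\to\R^N$. Let $h$ be the piecewise linear interpolation of $f-g$ on a fine subdivision. Then $g+h$ is semialgebraic, equals $f$ on the boundary, and is uniformly close to $f$. The required homotopy is $r((1-s)f+s(g+h))$.
\end{proof}

\begin{prop}\label{formula}
For a presheaf $F$ of spaces or of spectra, there is a natural equivalence
$$|F|\simeq\colim_{[n]\in\Delta^{op}}F(S_n).$$
It is symmetric monoidal, and it identifies the canonical map $F(\C)\to|F|$ with the map from the term $F(S_0)$.
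\end{prop}

\begin{proof}
Both sides preserve colimits in $F$, as does $F\mapsto F(\C)$. On representable presheaves they agree naturally, and compatibly with the maps from $F(\C)$, by (\ref{points}) and Lemma~\ref{sing}. For presheaves of spaces the right side preserves finite products, so the equivalence is symmetric monoidal. The case of spectra is its stabilization.
\end{proof}

\subsection{The period map}\label{per}

A K\"ahler form $\omega\in\Omega^p_{S_n}$ is a finite sum of terms $f_0\,df_1\cdots df_p$. It defines a smooth $p$-form on a dense open semialgebraic subset of $\Delta^n$.

Let $h=(h_1,\dots,h_n):\Delta^n\to\R^n$ be semialgebraic, with at most $c$ connected components in each fibre. A point where $h$ is smooth with nonzero Jacobian is isolated in its fibre. The change of variables formula therefore gives, for every semialgebraic $N\subset\Delta^n$,
\begin{equation}\label{area}
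\int_N|dh_1\cdots dh_n|\le c\cdot\vol h(N).
\end{equation}
Splitting functions into real and imaginary parts, we see that $\int_{\Delta^n}\omega$ converges absolutely for every $\omega\in\Omega^n_{S_n}$. For forms of degree $p\ne n$ we define the integral to be zero. Let $\partial:\Omega^p_{S_n}\to\Omega^p_{S_{n-1}}$ be the alternating sum of the face maps.

\begin{lem}\label{stokes}
For $n\geq1$ and $\omega\in\Omega^{n-1}_{S_n}$ we have $\int_{\Delta^n}d\omega=\int_{\Delta^{n-1}}\partial\omega$.
\end{lem}

\begin{proof}
We may assume $\omega=h_1\,dh_2\cdots dh_n$ with $h=(h_1,\dots,h_n)$ real. When $h$ is Lipschitz this is the classical Stokes formula \cite[\S4.1]{Fed69}. We reduce to that case.

Write the points of $\Delta^n$ as $(r,x)\in[0,1]\times\partial\Delta^n$, radially from the barycentre. Composing $h$ with $(r,x)\mapsto(\min(2r,1),x)$ changes neither integral, since the Jacobian vanishes almost everywhere on the collar $r>1/2$. So we may assume that $h$ is independent of $r$ on this collar. Then $h$ is locally Lipschitz outside a compact semialgebraic set $Z$ with
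$$\dim Z<n,\qquad\dim(Z\cap\partial\Delta^n)<n-1.$$

For $k>0$ put
$$h^k_i(x)=\min_{y\in\Delta^n}\bigl(h_i(y)+k|x-y|\bigr),\qquad\omega^k=h^k_1\,dh^k_2\cdots dh^k_n.$$
The maps $h^k$ are Lipschitz and converge uniformly to $h$. They are semialgebraic in $(x,k)$, so one constant $c$ serves in (\ref{area}) for $h$ and for all $h^k$.

Let $N$ be a small open semialgebraic neighbourhood of $Z$. By compactness there is an $L$ with $|h(x)-h(y)|\le L|x-y|$ for all $x\notin N$ and all $y$. So $h^k=h$ outside $N$ for $k\ge L$, and
$$\Bigl|\int_{\Delta^n}d\omega^k-\int_{\Delta^n}d\omega\Bigr|\le c\,\bigl(\vol h^k(N)+\vol h(N)\bigr).$$
For $N$ small and $k$ large, both images lie in any given neighbourhood of the compact null set $h(Z)$. Hence $\int d\omega^k\to\int d\omega$.

On each facet the same estimate applies to $(h_2,\dots,h_n)$ and the trace of $Z$, with an extra factor $\sup|h_1|$. (For $n=1$, a small $N$ misses the boundary.) Hence $\int\partial\omega^k\to\int\partial\omega$, and the formula passes to the limit.
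\end{proof}

Let $D$ be the colimit of the simplicial cdga $\Omega^\bullet_{S_\bullet}$. As usual it is represented by the direct sum total complex with the shuffle product. To fix signs, write $e_n\omega$ for the element of degree $n-p$ given by $\omega\in\Omega^p_{S_n}$. Its differential is $e_{n-1}\partial\omega+(-1)^ne_nd\omega$, and
$$(e_n\omega)(e_m\eta)=(-1)^{pm}e_{n+m}\sum_\tau\mathrm{sgn}(\tau)\,\tau^*(\mathrm{pr}_1^*\omega\wedge\mathrm{pr}_2^*\eta).$$
Here $\tau:\Delta^{n+m}\to\Delta^n\times\Delta^m$ runs over the simplices of the shuffle triangulation, and $\mathrm{sgn}(\tau)$ is the orientation sign. K\"ahler forms commute with filtered colimits, so $D=|\Omega^\bullet|$ by Proposition~\ref{formula}.

\begin{prop}\label{period}
The formula $\mathcal P(e_n\omega)=(-1)^{n(n-1)/2}\int_{\Delta^n}\omega$ defines a map of cdgas $\mathcal P:D\to\C$.
\end{prop}

\begin{proof}
It is unital, and it is a chain map by Lemma~\ref{stokes}. The signed sum of the integrals over the simplices $\tau$ is the integral over $\Delta^n\times\Delta^m$. By Fubini's theorem this is $\int_{\Delta^n}\omega\cdot\int_{\Delta^m}\eta$; both sides vanish unless $\omega$ and $\eta$ have degrees $n$ and $m$. The signs agree because $\binom{n+m}2=\binom n2+\binom m2+nm$.
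\end{proof}

\subsection{Restriction to valuation rings}

This part is used only for Theorem~\ref{neg}.

\begin{prop}\label{van}
Let $F$ be a presheaf of spectra such that $F(V)\simeq0$ for every valuation ring $V$ containing $\C$, fields included. Then $|F|\simeq0$.
\end{prop}

The proof uses two lemmas.

\begin{lem}\label{cover}
Let $G$ be a presheaf of abelian groups which vanishes on these valuation rings, and let $\xi\in G(S_n)$. There is a finite, jointly surjective family of semialgebraic maps $Q_j\to\Delta^n$, with $Q_j$ compact, such that $\xi$ vanishes in each $G(S(Q_j))$.
\end{lem}

\begin{proof}
For a semialgebraic subset $E\subset\Delta^n$, let $\mathcal B(E)$ be the algebra of bounded semialgebraic functions $E\to\C$, \emph{not necessarily continuous}. Let $\mathfrak u$ be an ultrafilter in the Boolean algebra of semialgebraic subsets, and put $V=\colim_{E\in\mathfrak u}\mathcal B(E)$.

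If $fg=0$ in $V$, then $\{f=0\}$ or $\{g=0\}$ lies in $\mathfrak u$, so $V$ is a domain. For any $f$ and $g$, one of $\{|f|\le|g|\}$ and $\{|g|\le|f|\}$ lies in $\mathfrak u$, so one of $f,g$ divides the other. Thus $V$ is a valuation ring, and $\xi$ vanishes in $G(\mathcal B(E))$ for some $E\in\mathfrak u$. The space of ultrafilters is compact, so finitely many such sets $E$ cover $\Delta^n$.

Fix one of them. For a finite tuple $g$ in $\mathcal B(E)$, let $Q_g\subset\Delta^n\times\C^N$ be the closure of the graph of $g$. It is compact and semialgebraic, and its projection contains $E$. Restriction to the graph embeds $S(Q_g)$ in $\mathcal B(E)$ as an $S_n$-subalgebra containing the entries of $g$. So $\mathcal B(E)$ is the filtered union of the $S(Q_g)$, and $\xi$ vanishes in some $G(S(Q_g))$.
\end{proof}

We recall the Vietoris--Begle theorem \cite[Thm.~6.9.15]{Spa66}. If the fibres of a continuous surjection of compact Hausdorff spaces have zero reduced \v Cech cohomology in degrees $<m$, then the map is an isomorphism on \v Cech cohomology in degrees $<m$.

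\begin{lem}\label{lift}
Let $Q\to\Delta^n$ be a semialgebraic surjection with $Q$ compact. Then the image $L$ of $\sa Q\to\sa\Delta^n$ has the homology of a point.
\end{lem}

\begin{proof}
Let $Q^{[k]}$ be the $(k+1)$-fold fibre product of $Q$ over $\Delta^n$, a compact semialgebraic set. Then $\sa Q^{[\bullet]}$ is the \v Cech nerve of the levelwise surjection $\sa Q\to L$, so its homotopy colimit is $L$. By Lemma~\ref{sing}, $L$ is weakly equivalent to $\bigcup_mY_m$, where $Y_m$ is obtained by gluing the polyhedra $Q^{[k]}\times\Delta^k$, $k\le m$, along the face maps.

The fibre of $Y_m\to\Delta^n$ at $x$ is the same construction for the nonempty polyhedron $Q_x$ over a point. Thus $Y_m$ and its fibres are compact Hausdorff spaces with the homotopy type of finite complexes, and their \v Cech and singular cohomologies agree. The union over $m$ of the fibres at $x$ is contractible, because a point of $Q_x$ gives an extra degeneracy. It is obtained from the $m$-th fibre by attaching cells of dimension $>m$, so that fibre is $(m-1)$-connected.

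By Vietoris--Begle, $\tilde H^q(Y_m;\Z)=0$ for $q<m$. Hence $\tilde H_q(Y_m;\Z)=0$ for $q<m-1$. Now let $m\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{van}]
Let $G=\pi_jF$. We first show that the complex $G(S_\bullet)$ is acyclic. We have $G(S_0)=G(\C)=0$. For $n\geq1$, a homology class is represented by an element $\xi\in G(S_n)$ all of whose faces are zero.

Add the facets of $\Delta^n$ to the family given by Lemma~\ref{cover}. Let $Q$ be the disjoint union of the family, and let $L$ be as in Lemma~\ref{lift}. A simplex $\sigma$ of $L$ lifts to one member of the family, so $\sigma^*\xi=0$. Thus $\sigma\mapsto\sigma^*\xi$ defines a chain map
$$\Z[\sa\Delta^n]/\Z[L]\longrightarrow G(S_\bullet).$$
The source is acyclic by Lemmas~\ref{sing} and~\ref{lift}. The identity of $\Delta^n$ is a cycle in it, and maps to $\xi$. So $\xi$ is a boundary.

By Proposition~\ref{formula}, every Postnikov layer of $F$ therefore has zero realization. So the $m$-connective spectrum $|\tau_{\ge m}F|$ is independent of $m$, and must vanish. Finally $F$ is the colimit of the $\tau_{\ge m}F$ as $m\to-\infty$.
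\end{proof}

\section{Topological K-theory of noncommutative spaces}

\subsection{Semi-topological and topological K-theory}

K-theory commutes with filtered colimits. So Definition~\ref{defst} and Proposition~\ref{formula} give equivalences of multiplicative functors
$$\kst(T)\simeq\colim_nK(T\otimes S_n),\qquad\kcst(T)\simeq\colim_n\tilde K(T\otimes S_n).$$
The canonical map $K(T)\to\kst(T)$ comes from the term $n=0$.

\begin{nota}\label{bott}
The class $[t]\in K_1(\C[t^{\pm1}])$ is a map of presheaves $\Sigma\Sigma^\infty_+\mathbf G_m\to\tilde K$. Its realization is a map $\Sigma\Sigma^\infty_+\C^\times\to\kcst(\C)$. Fix a piecewise linear loop $\gamma\in S_1^\times$, based at $1$, which winds once around $0$. We write $\beta$ for the image of its class in $\pi_2\kcst(\C)$, and also in $\pi_2\kst(\C)$.
\end{nota}

\begin{theo}\label{bu}
There is a canonical equivalence of ring spectra $\kcst(\C)\simeq\mathbf{bu}$, and it takes $\beta$ to a Bott element.
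\end{theo}

The proof is given in \S\ref{point}.

\begin{theo}\label{neg}
For every smooth commutative algebra $B$, the map $\kcst(B)\to\kst(B)$ is an equivalence. In particular $\kst(B)$ is connective and $\kst(\C)\simeq\mathbf{bu}$.
\end{theo}

\begin{proof}
The cofibre is the realization of $A\mapsto\tau_{<0}K(B\otimes A)$. It vanishes by Lemma~\ref{val} and Proposition~\ref{van}.
\end{proof}

\begin{df}\label{deftop}
The topological K-theory of $T$ is the localization $\ktop(T)=\kst(T)[\beta^{-1}]$ of the $\kst(\C)$-module $\kst(T)$.
\end{df}

By the two theorems, $\ktop(\C)$ is the periodic K-theory spectrum $\mathbf{BU}=\mathbf{bu}[\beta^{-1}]$.

\subsection{Semi-topological K-theory of the point}\label{point}

\begin{proof}[Proof of Theorem \ref{bu}]
Finitely generated projective $S_n$-modules are free, by the usual argument. Given an idempotent matrix $e$ over $S_n$ and a vertex $v$, put $e_s(x)=e((1-s)v+sx)$. For $|s-s'|$ small, the matrix $e_se_{s'}+(1-e_s)(1-e_{s'})$ is uniformly close to $1$. So it is invertible over $S_n$, and it conjugates $e_{s'}$ into $e_s$. Hence $e=e_1$ is conjugate to the constant matrix $e_0$.

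The groupoid of these modules is therefore $\coprod_rB\mathrm{GL}_r(S_n)$. It maps to the groupoid of topological vector bundles on $\Delta^n$, compatibly with $\oplus$ and $\otimes$. By (\ref{points}) and Lemma~\ref{sing} for $X=\mathrm{GL}_r$, this map is an equivalence on colimits over $n$. The common colimit is $\coprod_rB\mathrm{GL}_r(\C)$, with the usual topology on the groups.

The spectrum $\tilde K(S_n)$ is the group completion of the first groupoid, and group completion commutes with colimits. So $\kcst(\C)$ is the group completion of $\coprod_rB\mathrm{GL}_r(\C)$, which is $\mathbf{bu}$. The class $[t]$ is the automorphism $t$ of the trivial line bundle. So $\beta$ is the reduced class of the line bundle on $S^2$ with clutching function $\gamma$, a generator of $\pi_2\mathbf{bu}$.
\end{proof}

\subsection{The stack of perfect dg-modules}

This part is not needed for the Chern character. Let $\mathcal M^T(A)$ be the space of perfect $T\otimes A$-modules, an $E_\infty$-monoid under $\oplus$. The two homotopies used below are Blanc's. By proving the group property first, we can dispense with his induction on the length of a filtration.

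\begin{prop}\label{stack}
The $E_\infty$-monoid $|\mathcal M^T|$ is grouplike, and the associated connective spectrum is naturally equivalent to $\kcst(T)$.
\end{prop}

\begin{proof}
Write $\mathcal M=\mathcal M^T$. Realization preserves finite products and contracts $\mathbf A^1$. Every component of $|\mathcal M|$ contains a perfect $T$-module $E$. The cone of multiplication by $t$ on $E\otimes\C[t]$ joins $E\oplus E[1]$ to $0$. So $|\mathcal M|$ is grouplike.

Let $W_\bullet$ be Waldhausen's construction, so that $W_k(A)$ is the space of strings $E_1\to\dots\to E_k$ of perfect $T\otimes A$-modules. Multiplying the arrows by $t\in\mathbf A^1$ shows that the map $f:W_k\to\mathcal M^k$ which forgets them realizes to an equivalence. Let $s:\mathcal M^k\to W_k$ send $(E_i)$ to $E_1\to E_1\oplus E_2\to\cdots$. Then $|fs|$ is the map of partial sums, which is an equivalence because $|\mathcal M|$ is grouplike. So $|s|$ is an equivalence. The same then holds for its left inverse, the Segal map $|W_k|\to|\mathcal M|^k$ given by successive cones.

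Thus $|W_\bullet|$ is a simplicial connective spectrum satisfying the Segal condition, with $|W_0|=0$. Its colimit is therefore $\Sigma|\mathcal M|$. On the other hand $\colim_kW_k(A)=\Sigma\tilde K(T\otimes A)$. Exchanging the two colimits gives $\Sigma|\mathcal M|\simeq\Sigma\kcst(T)$.
\end{proof}

\subsection{The topological Chern character}

Define $\ch^{\mathrm{st}}$ as the composite
$$\kst(T)=|K(T\otimes-)|\xrightarrow{\ |\theta|\ }|\hp(T;\Omega^\bullet)|\longrightarrow\hp(T;D)\xrightarrow{\ \mathcal P\ }\hp(T;\C)=\hp(T).$$
The outer arrows come from Lemma~\ref{theta} and Proposition~\ref{period}. For the middle one, recall that $|-|=\colim_n\colim_{A\subset S_n}$, and apply the functor $\hp(T;-)$ to the cocone of cdgas $\Omega^\bullet_A\to\Omega^\bullet_{S_n}\to D$. All three arrows are maps of multiplicative functors of $T$.

\begin{theo}\label{main}
The map $\ch^{\mathrm{st}}$ extends to a map of multiplicative functors $\ch^{\mathrm{top}}:\ktop\to\hp$, which is in particular $\mathbf{BU}$-linear. The square
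$$\xymatrix{K\ar[r]^-{\ch}\ar[d]&\hcn\ar[d]\\ \ktop\ar[r]^-{\ch^{\mathrm{top}}}&\hp}$$
commutes as a diagram of multiplicative functors from dg-categories to spectra.
\end{theo}

\begin{proof}
On the term $n=0$ we have $S_0=\C$, and $\C\to D\xrightarrow{\mathcal P}\C$ is the identity. So the composite $K\to\kst\to\hp$ is $\theta_\C$, which is $K\to\hcn\to\hp$.

Now take $T=\C$. By Lemma~\ref{theta} and the Yoneda lemma, the composite
$$\Sigma\Sigma^\infty_+\mathbf G_m\xrightarrow{\ [t]\ }K\xrightarrow{\ \theta\ }\Omega^\bullet((u))$$
is the map of presheaves sending a unit $a$ to the cycle $u^{-1}da/a$. Evaluate it on $S_\bullet$ and on the loop $\gamma\in S_1^\times$. This shows that $\beta$ maps to the class of $\pm u^{-1}e_1\,d\gamma/\gamma$ in $D((u))$, the sign depending only on the convention for suspensions. Therefore
$$\ch^{\mathrm{st}}(\beta)=\pm u^{-1}\int_{\Delta^1}\frac{d\gamma}{\gamma}=\pm2\pi i\,u^{-1},$$
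which is a unit of $\pi_*\hp(\C)=\C[u^{\pm1}]$.

We may regard $\ch^{\mathrm{st}}$ as a map of multiplicative functors with values in $\kst(\C)$-modules. Inverting $\beta$ is a symmetric monoidal localization of these modules, and we have just seen that it leaves every $\hp(T)$ unchanged. Applying it to $\ch^{\mathrm{st}}$ gives $\ch^{\mathrm{top}}$ and the square.
\end{proof}

\begin{rema}
By adjunction, $\mathcal P$ maps the de Rham complex of every affine scheme $X$ of finite type to the singular cochains of $X(\C)$. For smooth $X$ it induces on cohomology the classical comparison isomorphism, which is the one used by Blanc. The theorem does not require a homotopy between his chain-level construction and ours, and we have not written one down.
\end{rema}

\begin{small}
\begin{thebibliography}{MRT22}

\bibitem[AH18]{AH18} B.~Antieau and J.~Heller, \emph{Some remarks on topological K-theory of dg categories}, Proc. Amer. Math. Soc. \textbf{146} (2018); arXiv:1709.01587.

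\bibitem[Aok24a]{Aok24a} K.~Aoki, \emph{K-theory of rings of continuous functions}, arXiv:2402.05257.

\bibitem[Aok24b]{Aok24b} K.~Aoki, \emph{(Semi)topological K-theory via solidification}, arXiv:2409.01462.

\bibitem[Ayo14]{Ayo14} J.~Ayoub, \emph{L'alg\`ebre de Hopf et les groupes de Galois motiviques d'un corps de caract\'eristique nulle, I}, J. reine angew. Math. \textbf{693} (2014).

\bibitem[BCR98]{BCR98} J.~Bochnak, M.~Coste and M.-F.~Roy, \emph{Real algebraic geometry}, Springer, 1998.

\bibitem[BH69]{BH69} T.~Bloom and M.~Herrera, \emph{De Rham cohomology of an analytic space}, Invent. Math. \textbf{7} (1969).

\bibitem[Bla13]{Bla13} A.~Blanc, \emph{Invariants topologiques des espaces non commutatifs}, thesis, Universit\'e Montpellier II, 2013; arXiv:1307.6430.

\bibitem[Bla16]{Bla16} A.~Blanc, \emph{Topological K-theory of complex noncommutative spaces}, Compos. Math. \textbf{152} (2016); arXiv:1211.7360.

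\bibitem[CiT12]{CiT12} D.-C.~Cisinski and G.~Tabuada, \emph{Symmetric monoidal structure on non-commutative motives}, J. K-Theory \textbf{9} (2012); arXiv:1001.0228.

\bibitem[CoT12]{CoT12} G.~Corti\~nas and A.~Thom, \emph{Algebraic geometry of topological spaces I}, Acta Math. \textbf{209} (2012); arXiv:0912.3635.

\bibitem[Fed69]{Fed69} H.~Federer, \emph{Geometric measure theory}, Springer, 1969.

\bibitem[FW01]{FW01} E.~Friedlander and M.~Walker, \emph{Comparing K-theories for complex varieties}, Amer. J. Math. \textbf{123} (2001).

\bibitem[FW03]{FW03} E.~Friedlander and M.~Walker, \emph{Rational isomorphisms between K-theories and cohomology theories}, Invent. Math. \textbf{154} (2003).

\bibitem[HSS17]{HSS17} M.~Hoyois, S.~Scherotzke and N.~Sibilla, \emph{Higher traces, noncommutative motives, and the categorified Chern character}, Adv. Math. \textbf{309} (2017); arXiv:1511.03589.

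\bibitem[Hub22]{Hub22} A.~Huber, \emph{The period isomorphism in tame geometry}, arXiv:2204.01402.

\bibitem[Kar87]{Kar87} M.~Karoubi, \emph{Homologie cyclique et K-th\'eorie}, Ast\'erisque \textbf{149} (1987).

\bibitem[KM21]{KM21} S.~Kelly and M.~Morrow, \emph{K-theory of valuation rings}, Compos. Math. \textbf{157} (2021); arXiv:1810.12203.

\bibitem[Kon21]{Kon21} A.~Konovalov, \emph{Nilpotent invariance of semi-topological K-theory of dg-algebras and the lattice conjecture}, arXiv:2102.01566.

\bibitem[KS17]{KS17} M.~Kerz and F.~Strunk, \emph{On the vanishing of negative homotopy K-theory}, J. Pure Appl. Algebra \textbf{221} (2017).

\bibitem[MRT22]{MRT22} T.~Moulinos, M.~Robalo and B.~To\"en, \emph{A universal Hochschild--Kostant--Rosenberg theorem}, Geom. Topol. \textbf{26} (2022); arXiv:1906.00118.

\bibitem[Nag66]{Nag66} M.~Nagata, \emph{Finitely generated rings over a valuation ring}, J. Math. Kyoto Univ. \textbf{5} (1966).

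\bibitem[OS17]{OS17} T.~Ohmoto and M.~Shiota, \emph{$C^1$-triangulations of semialgebraic sets}, J. Topol. \textbf{10} (2017); arXiv:1505.03970.

\bibitem[Pri16]{Pri16} J.~P.~Pridham, \emph{Smooth functions on algebraic K-theory}, arXiv:1602.06222.

\bibitem[Spa66]{Spa66} E.~Spanier, \emph{Algebraic topology}, McGraw-Hill, 1966.

\bibitem[TV11]{TV11} B.~To\"en and G.~Vezzosi, \emph{Alg\`ebres simpliciales $S^1$-\'equivariantes, th\'eorie de de Rham et th\'eor\`emes HKR multiplicatifs}, Compos. Math. \textbf{147} (2011); arXiv:0904.3256.

\bibitem[vdD98]{vdD98} L.~van den Dries, \emph{Tame topology and o-minimal structures}, Cambridge University Press, 1998.

\end{thebibliography}
\end{small}

\end{document}
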